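\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\operatorname{sd}}
\title{Heavy Bins in Fingerprinting and Toeplitz Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When $n$ keys are hashed into $n$ bins by a random binary matrix, the fullest bin is expected to hold $O(\log n/\log\log n)$ keys, as for a truly random function. This paper asks whether the classical hash families with short seeds based on division or on Toeplitz matrices come close to this bound, and shows that they do not.

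\medskip
\noindent First, division is shown to have polynomial maximum load. For any $\varepsilon>0$, there are $n$ integers of polylogarithmic length such that \emph{every} modulus up to $n$ has a residue class containing $n^{1/3-\varepsilon}$ of them. The same exponent is obtained for Rabin fingerprints, cyclic redundancy checks and LFSR-based hashing.

\medskip
\noindent Next, an explicit set of $n$ keys of $3\log_2n$ bits is constructed on which \emph{every} binary Toeplitz matrix with $\log_2 n$ rows has a bin of size $n^{(0.694\ldots-o(1))/\log_2\log_2n}$. In particular, the $\ell_\infty$ leftover hash lemma of Dhar and Dvir fails for Toeplitz hashing. More generally, a linear family can have polylogarithmic maximum load only if its displacement rank is nearly maximal.

\medskip
\noindent Over finite fields, the proofs read a matrix as a problem of Diophantine approximation by polynomials. A form of Dirichlet's theorem places a long progression in the kernel. The keys are built from a quadratic subring so that they meet a translate of any such progression in many points.
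\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a set of $n$ \textbf{keys}, and let $L$ be a function sending each key to one of $m$ \textbf{bins}. The \textbf{maximum load} of $L$ on $S$ is
\[
M(S,L):=\max_y\#\{x\in S: L(x)=y\}.
\]
It is the length of the longest list in a hash table with chaining. When $m=n$ and $L$ is a truly random function, its expectation has order $\log n/\log\log n$. In 1979, Carter and Wegman \cite{CW} introduced \textbf{universal} families, in which two distinct keys collide with probability at most $1/m$. For such a family, counting colliding pairs gives
\begin{equation}\label{universal}
\mathbb{E}\,M(S,L)\le 1+\left(n^2/m\right)^{1/2}.
\end{equation}
It is a long-standing problem to locate the standard families between these two bounds. Take $m=n$ in the following account of it.

In 1999, Alon, Dietzfelbinger, Miltersen, Petrank and Tardos \cite{ADMPT} showed that, for random linear maps, the answer depends on the field. For linear forms in two variables over a field with $n$ elements, the expected maximum load can be $\gg n^{1/3}$, and even $\sqrt n$ when $n$ is a square. Over $\F_2$, it is $O(\log n\log\log n)$. In 2022, Dhar and Dvir \cite{DD} proved an $\ell_\infty$ version of the leftover hash lemma for random binary matrices, a subject developed further by Lund \cite{Lund}. In 2025, Jaber, Kumar and Zuckerman \cite{JKZ} obtained the optimal load $O(\log n/\log\log n)$ for the same family.

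A random matrix has a long description, and much less is known about linear families whose seed is about as short as a key. The most studied is $x\mapsto((ax+b)\bmod p)\bmod m$. For this family, Knudsen \cite{Knudsen} proved the upper bound $O((n\log n)^{1/3})$. In 2026, Bakshi, Conway, Koml\'os, Kuszmaul and Westover \cite{BCKKW} used arithmetic Kakeya sets \cite{GR} to prove the lower bound $\exp(\Omega(\log n/(\log\log n)^2))$.

This paper treats three other classical families. Throughout, $\F_q$ is a fixed finite field, the main case being $q=2$. The space $\F_q^u$ is identified with the space $\cP_u$ of polynomials in $\F_q[t]$ of degree less than $u$, and $u$ is called the \textbf{key length}.
\begin{itemize}
\item \textbf{Integer division} sends an integer $x$ to $x\bmod p$, for a random prime $p\le m$. This is the fingerprint of Karp and Rabin \cite{KR}.
\item \textbf{Polynomial division} sends $x\in\cP_u$ to $x\bmod P$, for a random irreducible $P$ of degree $\ell$. This is Rabin's fingerprint \cite{Rabin}. Cyclic redundancy checks and Krawczyk's hashing by a linear feedback shift register (LFSR) \cite{Krawczyk} are variants of it.
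\item \textbf{Toeplitz hashing} multiplies $x\in\F_q^u$ by a random $\ell\times u$ matrix that is constant along its diagonals \cite{MNT}. A close relative multiplies by a random element of $\F_{q^u}$ and keeps the first or last $\ell$ coordinates in a polynomial basis.
\end{itemize}

\begin{question}\label{question}
Does any of these families have polylogarithmic expected maximum load on every set of $n$ keys of polylogarithmic length?
\end{question}

This is a special case of two questions that were posed for general families. Jaber, Kumar and Zuckerman \cite[Section 1.1]{JKZ} ask for the simplest family with optimal load, and Dhar and Dvir \cite[Section 2.1]{DD} leave open which other universal families share their $\ell_\infty$ guarantee. No super-polylogarithmic lower bound appears to be known in the setting of Question \ref{question}.

\subsection{Statement of Results}

Question \ref{question} has a negative answer for all three families. In each case, one set of keys is bad for every member of the family, so no choice of seed avoids the heavy bin. The result for integer division is the simplest to prove.

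\begin{theorem}[Integer division]\label{thm:int}
Let $0<\varepsilon<1$, let $n$ be sufficiently large in terms of $\varepsilon$, and let $1\le m\le n^2$. There is a set $S$ of $n$ non-negative integers, each with $O_\varepsilon((\log n)^{4/\varepsilon})$ binary digits, with the following property. For every positive integer $e\le m$, some residue class modulo $e$ contains at least
\[
\left(n^2/m\right)^{1/3}n^{-\varepsilon}
\]
elements of $S$.
\end{theorem}

The other results concern linear maps $L:\F_q^u\to\F_q^\ell$, for which $m=q^\ell$. They are expressed through the quantity
\begin{equation}\label{Delta}
\Delta:=\log_q\left(n^2/m\right),
\end{equation}
which equals $\ell$ when $m=n$. The only feature of $L$ that matters is its \textbf{shift defect} $\sd(L)$, an integer between $0$ and $\ell$ which measures how far the kernel of $L$ is from being closed under multiplication by $t$. It is defined in Section \ref{sec:dict}. Polynomial division and its variants have shift defect $0$, while Toeplitz matrices and truncated field multiplication have shift defect at most $1$.

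\begin{theorem}[Polynomial division]\label{thm:poly}
Fix $c>1$, and let $u\ge\ell+q^2\Delta^c$. There is a set $S\subset\F_q^u$ of $n$ keys such that every linear map $L:\F_q^u\to\F_q^\ell$ with $\sd(L)=0$ satisfies
\[
M(S,L)\ge\left(n^2/m\right)^{\frac13\left(1-\frac1c\right)-o(1)}\qquad\text{as }\Delta\to\infty.
\]
\end{theorem}

When $m=n$, the load is therefore a power of $n$ as soon as the key length is $(\log n)^{1+\eta}$ for some fixed $\eta>0$. For Toeplitz matrices, keys of length $O(\log n)$ are enough to answer Question \ref{question}. Let $\varphi:=(1+\sqrt5)/2$.

\begin{theorem}[Toeplitz hashing]\label{thm:toep}
Let $u\ge\ell+2\Delta$. There is a set $S\subset\F_q^u$ of $n$ keys such that every linear map $L:\F_q^u\to\F_q^\ell$ with $\sd(L)\le1$, and in particular every Toeplitz matrix, satisfies
\[
M(S,L)\ge\varphi^{(1-o(1))\Delta/\log_q\Delta}\qquad\text{as }\Delta\to\infty.
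\]
\end{theorem}

For $q=2$ and $m=n$, this bound is $n^{(\log_2\varphi-o(1))/\log_2\log_2n}$, where $\log_2\varphi=0.694\ldots$. It keeps the shape $\exp(\Omega(\log n/\log\log n))$ for tables with as many as $n^{2-\varepsilon}$ bins.

A function $L$ with values in $\F_2^\ell$ is \textbf{$\tau$-balanced} on $S$ if every bin receives between $(1-\tau)2^{-\ell}\#S$ and $(1+\tau)2^{-\ell}\#S$ keys. The difference $\log_2\#S-\ell$ is the \textbf{entropy loss}. By \cite[Theorem 1.2]{DD}, an entropy loss of $O_\tau(\log\ell)$ is enough for $99\%$ of all binary matrices to be $\tau$-balanced. Toeplitz matrices need far more.

\begin{cor}\label{cor:loss}
Fix $\tau>0$ and $0<\kappa<\log_2\varphi$. Let $\ell$ be sufficiently large, let $u\ge3\ell$, and let $E$ be an integer with $0\le E\le\kappa\ell/\log_2\ell$. There is a set $S\subset\F_2^u$ of size $2^{\ell+E}$ on which no $\ell\times u$ Toeplitz matrix is $\tau$-balanced.
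\end{cor}

The last theorem shows that the heavy bin persists for matrices with much less structure.

\begin{theorem}[Arbitrary shift defect]\label{thm:gen}
Let $r\ge0$ be an integer, let $\Lambda:=\Delta/(r+1)$, and let $u\ge\ell+\Delta$. There is a set $S\subset\F_q^u$ of $n$ keys such that every linear map $L:\F_q^u\to\F_q^\ell$ with $\sd(L)\le r$ satisfies
\[
M(S,L)\ge2^{(1-o(1))\Lambda/\log_q\Lambda}\qquad\text{as }\Lambda\to\infty.
\]
\end{theorem}

\begin{cor}\label{cor:rank}
Fix $C>0$, let $\ell$ be sufficiently large and let $u\ge2\ell$. Let $L:\F_q^u\to\F_q^\ell$ be a random linear map, with any distribution, such that $\mathbb{E}\,M(S,L)\le\ell^C$ for every set $S$ of $q^\ell$ keys. If $\sd(L)\le r$ with probability at least $1/2$, then
\[
r\gg_{q,C}\frac{\ell}{\log\ell\cdot\log\log\ell}.
\]
The same holds with the displacement rank (Definition \ref{def:sd}) in place of the shift defect.
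\end{cor}

Both invariants are always at most $\ell$. In view of \cite{JKZ}, Corollary \ref{cor:rank} is therefore sharp over $\F_2$ up to the factor $\log\ell\cdot\log\log\ell$. In Theorems \ref{thm:poly}, \ref{thm:toep} and \ref{thm:gen}, the sets $S$ are explicit, and the terms $o(1)$ are uniform in all parameters other than $q$ and $c$.

The exact order of the maximum load is not determined here. Take $m=n$ and keys of polylogarithmic length. For the two division families, distinct keys collide with probability at most $n^{-1+o(1)}$, so the true exponent of $n$ lies between $1/3$ and $1/2$. For Toeplitz hashing, it remains open whether the load can be a power of $n$. Nothing new is claimed about $((ax+b)\bmod p)\bmod m$.

The closest earlier constructions are the bad sets of \cite{ADMPT}, which are subsets of a finite plane with rich lines in many directions. Both the exponent $1/3$ and the use of a quadratic subfield appear there. Forcing a heavy bin by means of a progression with each possible difference is the idea behind \cite{BCKKW}. The sets below are fractions whose denominators all divide one product of small primes. Clearing these denominators produces short keys, and it lets one set serve every modulus or every matrix.

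\subsection{Structure of the Paper}

Theorem \ref{thm:int} is proved in Section \ref{sec:int}, which is independent of the rest of the paper. Section \ref{sec:dict} defines the shift defect and bounds it for the standard families. Section \ref{sec:lemmata} states the lemmata behind the construction over $\F_q$. These yield Theorem \ref{thm:poly} in Section \ref{sec:poly}, and Theorems \ref{thm:toep} and \ref{thm:gen} with their corollaries in Section \ref{sec:toep}. The lemmata are proved in Section \ref{sec:proofs}. A glossary follows the bibliography.

\section{Heavy Residue Classes for Every Integer Modulus}\label{sec:int}

The keys in Theorem \ref{thm:int} are fractions $s/(x+yB)$ multiplied by a common denominator. The first step is to choose $B$ so that many of the numbers $x+yB$ divide one short integer.

In this section, logarithms are natural and $n$ is large in terms of $\varepsilon$. The theorem is trivial when $(n^2/m)^{1/3}\le n^\varepsilon$, so assume the opposite inequality. Define
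\[
\delta:=\frac{\varepsilon}{4},\qquad X:=n^3,\qquad z:=(\log X)^{1/\delta},\qquad H:=\prod_{p\le z}p,\qquad A:=\left\lfloor\left(\frac{n}{5\sqrt m}\right)^{1/3}\right\rfloor,
\]
where the product is over primes. Then $H\le4^z$ and
\begin{equation}\label{Abounds}
2z<\tfrac12n^{\varepsilon/2}\le\tfrac12\left(n^2/m\right)^{1/6}\le A\le n^{1/3}.
\end{equation}

\begin{lemma}\label{lem:smooth}
There are an integer $B>n$ and a set $\cD$ of pairs of integers with
\[
\#\cD\ge\left(n^2/m\right)^{1/3}n^{-\varepsilon}
\]
such that, for every $(x,y)\in\cD$, the number $y$ is prime, $1\le x<y\le A$, and $x+yB$ divides $H$.
\end{lemma}

\begin{proof}
Let $v:=\lfloor\log X/\log z\rfloor$. A product of $v$ distinct primes up to $z$ divides $H$ and is at most $X$. The number $\pi(z)$ of such primes is at least $z/\log z$ when $z\ge17$ \cite{RS}. Hence, the number of these products is
\[
\binom{\pi(z)}{v}\ge\left(\frac{\pi(z)}{v}\right)^v\ge\left(\frac{z}{\log X}\right)^v=z^{(1-\delta)v}\ge\left(\frac Xz\right)^{1-\delta}\ge\frac{n^{3-3\delta}}{z}.
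\]
As $3-3\delta>9/4$, there are at least $n^{3-3\delta}/(2z)$ divisors $h$ of $H$ with $n^2<h\le X$. By the Prime Number Theorem, there are at least $A/(3\log A)$ primes $y$ with $A/2<y\le A$.

Take any such $h$ and $y$. By (\ref{Abounds}), one has $y>z$, so $y$ does not divide $h$. Division with remainder gives $h=x+yB$ with
\[
1\le x<y\qquad\text{and}\qquad n<\frac{n^2}{A}-1<B\le\frac{2n^3}{A}.
\]
Some value of $B$ therefore arises from at least
\[
\frac{n^{3-3\delta}}{2z}\cdot\frac{A}{3\log A}\cdot\frac{A}{2n^3}\ge\frac{\left(n^2/m\right)^{1/3}n^{-3\delta}}{48z\log A}\ge\left(n^2/m\right)^{1/3}n^{-\varepsilon}
\]
pairs $(h,y)$. For this $B$, distinct pairs $(h,y)$ give distinct pairs $(x,y)$, and these form $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
With $B$ and $\cD$ as in Lemma \ref{lem:smooth}, consider the set of integers
\[
S_0:=\left\{\frac{H}{x+yB}\cdot s\ :\ (x,y)\in\cD,\ s\in\Z,\ |s|\le2A\sqrt m\right\}.
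\]
Its size is at most $A^2(4A\sqrt m+1)\le5A^3\sqrt m\le n$.

Let $1\le e\le m$. There are more than $e$ pairs of integers $(a_0,a_1)$ in $[0,\sqrt e]^2$, so two of them give the same value of $a_1-Ba_0$ modulo $e$. Subtracting them, as in Thue's lemma, gives a pair $(\lambda_0,\lambda_1)\ne(0,0)$ with
\[
|\lambda_0|,|\lambda_1|\le\sqrt m\qquad\text{and}\qquad\mu:=\lambda_1-B\lambda_0\equiv0\pmod e.
\]
The integer $\mu$ is nonzero. This is clear if $\lambda_0=0$, and otherwise $|B\lambda_0|>n\ge|\lambda_1|$.

For $(x,y)\in\cD$, choose $s:=\lambda_0x+\lambda_1y$. Then $|s|\le2A\sqrt m$ and $s=\lambda_0(x+yB)+\mu y$. Thus $S_0$ contains
\begin{equation}\label{intidentity}
\frac{H}{x+yB}\cdot s=H\lambda_0+\mu\cdot\frac{Hy}{x+yB},
\end{equation}
which is congruent to $H\lambda_0$ modulo $e$. The fractions $x/y$ are in lowest terms, so they are distinct. Since $Hy/(x+yB)=H/(B+x/y)$ and $\mu\ne0$, the integers (\ref{intidentity}) are distinct as well. One residue class modulo $e$ thus contains at least $\#\cD$ elements of $S_0$.

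Finally, $S_0\subset[-nH,nH]$. Let $S$ be any set of $n$ integers in $[0,2nH]$ that contains $S_0+nH$. Its elements have $O(z+\log n)=O_\varepsilon((\log n)^{4/\varepsilon})$ binary digits, and translation only permutes the residue classes.
\end{proof}

\section{Linear Hashing as Approximation by Polynomials}\label{sec:dict}

\subsection{Hankel Matrices and Laurent Series}

A matrix is \textbf{Hankel} if its $(i,j)$ entry depends only on $i+j$. Reversing the order of the rows turns a Toeplitz matrix into a Hankel matrix and merely relabels the bins.

Let $L=(s_{i+j})$ be a Hankel matrix, with $1\le i\le\ell$ and $0\le j<u$, and put $\Theta:=\sum_is_it^{-i}$. For $x=\sum_jx_jt^j\in\cP_u$, the coordinate
\begin{equation}\label{hankel}
L(x)_i=\sum_js_{i+j}x_j
\end{equation}
is the coefficient of $t^{-i}$ in $x\Theta$. The hash of $x$ thus consists of the first $\ell$ digits of the fractional part of $x\Theta$, and the kernel of $L$ consists of denominators of good approximations to $\Theta$. This correspondence is classical; see \cite{ANL} or \cite[Section 3]{Robertson}. Multiplying $x$ by $t$ moves the digits along by one place, so only one new digit appears. The next definition isolates this property.

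\subsection{The Shift Defect}

\begin{definition}\label{def:sd}
Let $L:\cP_u\to\F_q^\ell$ be linear. Its \textbf{shift defect} $\sd(L)$ is the rank of the linear map
\[
\ker L\cap\cP_{u-1}\to\F_q^\ell,\qquad x\mapsto L(tx).
\]
If $L$ has matrix $(L_{i,j})$, with $1\le i\le\ell$ and $0\le j<u$, its \textbf{displacement rank} is the rank of the $(\ell-1)\times(u-1)$ matrix $D:=(L_{i+1,j+1}-L_{i,j})$.
\end{definition}

\begin{prop}\label{prop:examples}
Let $L:\cP_u\to\F_q^\ell$ be linear.
\begin{enumerate}
\item If $L(x)=\sum_jx_jG^jw$ for an $\ell\times\ell$ matrix $G$ and a vector $w$, then $\sd(L)=0$. This covers LFSR-based hashing and every map $x\mapsto ax\bmod P$ with $\deg P=\ell$.
\item If $L$ is Hankel or Toeplitz, then $\sd(L)\le1$.
\item Let $f$ be monic of degree $u$ and let $a\in\F_q[t]$. If $L(x)$ lists the $\ell$ lowest coefficients of $ax\bmod f$, or the $\ell$ highest, then $\sd(L)\le1$.
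\item If $L$ has displacement rank $\rho$, then $\sd(L)\le\rho+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in\ker L\cap\cP_{u-1}$. In the first case, $L(tx)=GL(x)=0$. The map $x\mapsto ax\bmod P$ has this form with $G$ equal to multiplication by $t$ modulo $P$. For an LFSR, $G$ is the transition matrix and $w$ is the initial state.

In the second case, one may assume that $L$ is Hankel. By (\ref{hankel}), $L(tx)_i=L(x)_{i+1}=0$ for $i<\ell$.

In the third case, write $ax\bmod f=y=\sum_jy_jt^j$, so that $atx\bmod f=ty-y_{u-1}f$. If the $\ell$ lowest coefficients of $y$ vanish, then $L(tx)$ is a multiple of the vector formed by the $\ell$ lowest coefficients of $f$. If the $\ell$ highest vanish, then $y_{u-1}=0$, and only the coordinate of $L(tx)$ belonging to $t^{u-\ell}$ can be nonzero.

In the last case, $L(tx)_{i+1}=L(x)_i+(Dx)_i=(Dx)_i$ for $1\le i<\ell$. These coordinates contribute rank at most $\rho$, and the first coordinate contributes at most $1$.
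\end{proof}

For example, the modified Toeplitz matrices $(T\mid I)$ used in privacy amplification \cite{HT} have displacement rank at most $1$, so Theorem \ref{thm:gen} applies to them with $r=2$. Adding a constant vector to $L$ does not change the maximum load, so all the results also hold for affine maps.

\section{Lemmata on Progressions and Symmetric Polynomials}\label{sec:lemmata}

The four statements below are proved in Section \ref{sec:proofs}. The first three are the ingredients of the fourth, which is the only one used in Sections \ref{sec:poly} and \ref{sec:toep}.

\subsection{Progressions in the Kernel}

The multiples $ce$ of a polynomial $e$, with $c$ of bounded degree, play the role of an arithmetic progression. A map of small shift defect has such a progression in its kernel. For a Hankel matrix, this is Dirichlet's theorem for the series $\Theta$.

\begin{lemma}\label{lem:dirichlet}
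Let $r,k\ge0$ be integers, let $u>\ell+(r+1)k$, and let $L:\cP_u\to\F_q^\ell$ be linear with $\sd(L)\le r$. There is a nonzero polynomial $e$ of degree at most $\ell+rk$ such that $L(ce)=0$ for every polynomial $c$ of degree at most $k$.
\end{lemma}

\subsection{An Involution of the Polynomial Ring}

The \textbf{conjugate} of $f\in\F_q[t]$ is $\overline f(t):=f(1-t)$. In every characteristic, conjugation is a ring automorphism of order two that preserves degrees. A polynomial equal to its conjugate is called \textbf{symmetric}.

\begin{lemma}\label{lem:symmetric}
For every integer $d\ge0$, there are exactly $q^{\lfloor d/2\rfloor+1}$ symmetric polynomials of degree at most $d$.
\end{lemma}

\begin{lemma}\label{lem:primes}
Let $j\ge5$ be odd and let $1\le\omega\le q^j/(4j)$. There are monic irreducible polynomials $P_1,\dots,P_\omega$ of degree $j$ such that $P_1,\dots,P_\omega,\overline{P_1},\dots,\overline{P_\omega}$ are pairwise coprime.
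\end{lemma}

\subsection{The Set of Keys}

Take $j$, $\omega$ and $P_1,\dots,P_\omega$ as in Lemma \ref{lem:primes}, and let $r\ge0$ and $0\le v\le\omega$ be integers. From now on, $H:=P_1\cdots P_\omega$, and $\cD$ is the set of the $\binom\omega v$ products of $v$ distinct polynomials $P_i$. Define
\begin{equation}\label{keyset}
S_r(j,\omega,v):=\left\{\frac Hh\cdot s\ :\ h\in\cD,\ s\text{ symmetric},\ \deg s\le\ell+(r\omega+v)j\right\}.
\end{equation}

\begin{prop}\label{prop:main}
Let $u>\ell+(r+1)\omega j$. Then $S_r(j,\omega,v)\subset\cP_u$ and
\begin{equation}\label{size}
\#S_r(j,\omega,v)\le\binom\omega v\,q^{1+(\ell+(r\omega+v)j)/2}.
\end{equation}
Moreover, every linear map $L:\cP_u\to\F_q^\ell$ with $\sd(L)\le r$ sends at least $\binom\omega v$ elements of $S_r(j,\omega,v)$ to one bin.
\end{prop}

By (\ref{Delta}), $n=q^{(\ell+\Delta)/2}$. Hence, the right-hand side of (\ref{size}) is at most $n$ exactly when
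\begin{equation}\label{budget}
2\log_q\binom\omega v+(r\omega+v)j+2\le\Delta.
\end{equation}
In each of Theorems \ref{thm:poly}, \ref{thm:toep} and \ref{thm:gen}, one has $u\ge\ell+\Delta$, and so $q^u\ge n$. When (\ref{budget}) holds, the set (\ref{keyset}) can therefore be enlarged to exactly $n$ keys, which cannot lower the maximum load. It remains to make $\binom\omega v$ large subject to (\ref{budget}) and to the condition on $u$ in Proposition \ref{prop:main}.

\section{Polynomial Load for Polynomial Division}\label{sec:poly}

When $r=0$, the degree $\omega j$ of $H$ does not appear in (\ref{budget}). One may then use as many irreducible polynomials as the key length allows.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\Delta$ be large and let $j$ be the least odd integer with $q^j\ge\Delta^c$. Then $j\ge5$ and $q^j<q^2\Delta^c$. Set
\[
\omega:=\left\lfloor\frac{q^j}{4j}\right\rfloor\ge\frac{q^j}{8j}\qquad\text{and}\qquad v:=\left\lfloor\frac{\Delta-2}{3j}\right\rfloor.
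\]
Since $c>1$, one has $1\le v\le\omega$ for large $\Delta$. Also, $\ell+\omega j<\ell+q^2\Delta^c\le u$. As $\binom\omega v\le\omega^v\le q^{vj}$, the left-hand side of (\ref{budget}) with $r=0$ is at most $3vj+2\le\Delta$.

Proposition \ref{prop:main} now provides a set of $n$ keys on which every $L$ with $\sd(L)=0$ has maximum load at least
\[
\binom\omega v\ge\left(\frac\omega v\right)^v\ge\left(\frac{q^j}{3\Delta}\right)^v\ge3^{-v}q^{(1-1/c)vj}.
\]
The last two steps use $8jv\le3\Delta$ and $\Delta\le q^{j/c}$. Finally, $j\to\infty$ and $j=o(\Delta)$, so $v=o(\Delta)$ and $vj=(1/3-o(1))\Delta$. Since $q^\Delta=n^2/m$, the theorem follows.
\end{proof}

\section{Toeplitz Matrices and Small Displacement Rank}\label{sec:toep}

\subsection{Shift Defect One}

\begin{proof}[Proof of Theorem \ref{thm:toep}]
Let $\Delta$ be large, let $j\ge5$ be the least odd integer with $q^j\ge4\Delta$, and set
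\[
N:=\left\lfloor\frac{\Delta-2}{j+2}\right\rfloor=(1-o(1))\frac{\Delta}{\log_q\Delta}.
\]
The Fibonacci numbers satisfy
\[
\sum_{0\le v\le N/2}\binom{N-v}{v}=F_{N+1}\ge\varphi^{N-1},
\]
and this sum has at most $N$ terms. Hence, there are integers $0\le v\le\omega$ with $\omega+v=N$ and $\binom\omega v\ge\varphi^{N-1}/N$.

These parameters are admissible for $r=1$. Indeed, $1\le\omega\le N<\Delta/j\le q^j/(4j)$, and $\ell+2\omega j<\ell+2\Delta\le u$. Since $\binom\omega v\le q^N$, the left-hand side of (\ref{budget}) is at most $2N+Nj+2\le\Delta$. Proposition \ref{prop:main} gives a maximum load of at least $\varphi^{N-1}/N=\varphi^{(1-o(1))N}$. Toeplitz matrices are covered by Proposition \ref{prop:examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loss}]
Apply Theorem \ref{thm:toep} with $q=2$ and $n=2^\ell$, so that $\Delta=\ell$, and enlarge the resulting set to a set $S\subset\F_2^u$ of size $2^{\ell+E}$. Every Toeplitz matrix sends at least $2^{(\log_2\varphi-o(1))\ell/\log_2\ell}$ elements of $S$ to one bin. As $\kappa<\log_2\varphi$, this exceeds $(1+\tau)2^E$ for large $\ell$.
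\end{proof}

\subsection{Arbitrary Shift Defect}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\Lambda$ be large, let $j\ge5$ be the least odd integer with $q^j\ge4\Lambda$, and set
\[
\omega:=\left\lfloor\frac{\Lambda-2}{j+2}\right\rfloor=(1-o(1))\frac{\Lambda}{\log_q\Lambda},\qquad v:=\left\lfloor\frac\omega2\right\rfloor.
\]
Then $1\le\omega<\Lambda/j\le q^j/(4j)$, and $\ell+(r+1)\omega j<\ell+\Delta\le u$. The left-hand side of (\ref{budget}) is at most
\[
2\omega+(r+1)\omega j+2\le(r+1)\big(\omega(j+2)+2\big)\le(r+1)\Lambda=\Delta.
\]
Proposition \ref{prop:main} gives a maximum load of at least $\binom\omega v\ge2^\omega/(\omega+1)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Here $\Delta=\ell$ and $\Lambda=\ell/(r+1)$. If $\Lambda$ exceeds a constant depending on $q$, the set $S$ of Theorem \ref{thm:gen} gives
\[
\ell^C\ge\mathbb{E}\,M(S,L)\ge\tfrac12\cdot2^{\Lambda/(2\log_q\Lambda)},
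\]
so that $\Lambda/\log\Lambda\ll_{q,C}\log\ell$. In either case, $\Lambda\ll_{q,C}\log\ell\cdot\log\log\ell$, which is the claimed bound on $r$. The statement about displacement rank follows from part 4 of Proposition \ref{prop:examples}.
\end{proof}

\section{Construction of the Heavy Bin}\label{sec:proofs}

\subsection{Finding a Progression}

\begin{proof}[Proof of Lemma \ref{lem:dirichlet}]
For $0\le i\le k$, let $V_i$ be the space of polynomials $e$ of degree at most $\ell+rk$ such that
\[
L(e)=L(te)=\dots=L(t^ie)=0.
\]
Since $L$ has rank at most $\ell$, one has $\dim V_0\ge rk+1$.

Let $i<k$ and $e\in V_i$. Then $\deg(t^ie)\le\ell+(r+1)k-1\le u-2$, so $t^ie\in\ker L\cap\cP_{u-1}$. The map $e\mapsto L(t^{i+1}e)$ on $V_i$ thus factors through the map in Definition \ref{def:sd}, and it has rank at most $r$. Its kernel is $V_{i+1}$, so $\dim V_{i+1}\ge\dim V_i-r$. It follows that $\dim V_k\ge1$. By linearity, any nonzero $e\in V_k$ has the required property.
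\end{proof}

\subsection{Counting Symmetric and Irreducible Polynomials}

\begin{proof}[Proof of Lemma \ref{lem:symmetric}]
The polynomial $y:=t^2-t$ is symmetric. Every $f\in\F_q[t]$ can be written uniquely as $a(y)+tb(y)$, and then
\[
\overline f-f=(1-2t)\,b(y).
\]
The factor $1-2t$ is nonzero in every characteristic. Hence, $f$ is symmetric exactly when $b=0$. In that case $\deg f=2\deg a$, which gives the count.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:primes}]
The proper subfields of $\F_{q^j}$ over $\F_q$ contain at most $\sum_{1\le i\le j/2}q^i\le2q^{j/2}$ elements in total. As $j\ge5$, this is at most $q^j/2$. There are thus at least $q^j/(2j)$ monic irreducible polynomials of degree $j$. Since $j$ is odd, $P\mapsto-\overline P$ is an involution of this set.

Suppose that $P$ is a fixed point. Then $\alpha\mapsto1-\alpha$ is an involution of the $j$ distinct roots of $P$, and it fixes one of them because $j$ is odd. This root satisfies $2\alpha=1$. That is impossible in characteristic $2$, and otherwise it forces $\alpha\in\F_q$, contradicting irreducibility.

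The involution therefore has at least $q^j/(4j)$ orbits, each of size two. Choose $P_1,\dots,P_\omega$ from distinct orbits.
\end{proof}

\subsection{Many Keys on One Progression}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put $k:=\deg H=\omega j$. Each $h\in\cD$ has degree $vj$, so each element of (\ref{keyset}) has degree at most
\[
(k-vj)+(\ell+rk+vj)=\ell+(r+1)k<u.
\]
The bound (\ref{size}) follows from Lemma \ref{lem:symmetric}.

Now let $\sd(L)\le r$, and let $e\ne0$ be the polynomial given by Lemma \ref{lem:dirichlet}. For $h\in\cD$, define
\[
s_h:=h\,\overline e+\overline h\,e.
\]
This polynomial is symmetric and has degree at most $vj+\ell+rk$. Therefore, $x_h:=(H/h)\,s_h$ belongs to $S_r(j,\omega,v)$. Expanding the product gives
\begin{equation}\label{polyidentity}
x_h=H\,\overline e+c_he,\qquad\text{where}\qquad c_h:=\frac Hh\cdot\overline h.
\end{equation}
The polynomial $c_h$ has degree $k$, so $L(c_he)=0$ by the choice of $e$. Both terms in (\ref{polyidentity}) lie in $\cP_u$, and thus $L(x_h)=L(H\overline e)$ for every $h\in\cD$.

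It remains to check that the keys $x_h$ are distinct. If $h=\prod_{i\in I}P_i$, then
\[
c_h=\prod_{i\notin I}P_i\cdot\prod_{i\in I}\overline{P_i}.
\]
By Lemma \ref{lem:primes}, $P_i$ divides $c_h$ exactly when $i\notin I$, so $c_h$ determines $h$. As $e\ne0$, equation (\ref{polyidentity}) shows that $x_h$ determines $h$ as well. The bin $L(H\overline e)$ therefore receives at least $\#\cD=\binom\omega v$ keys.
\end{proof}

\begin{thebibliography}{BCKKW26}

\bibitem[ADMPT99]{ADMPT} N. Alon, M. Dietzfelbinger, P. B. Miltersen, E. Petrank and G. Tardos. Linear hash functions. \emph{J. ACM} 46 (1999), 667--683.

\bibitem[ANL21]{ANL} F. Adiceam, E. Nesharim and F. Lunnon. On the $t$-adic Littlewood conjecture. \emph{Duke Math. J.} 170 (2021), 2371--2419.

\bibitem[BCKKW26]{BCKKW} A. Bakshi, A. Conway, H. Koml\'os, W. Kuszmaul and A. Westover. Lower bounds for linear hashing via arithmetic Kakeya. arXiv:2608.24866, 2026.

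\bibitem[CW79]{CW} J. L. Carter and M. N. Wegman. Universal classes of hash functions. \emph{J. Comput. System Sci.} 18 (1979), 143--154.

\bibitem[DD24]{DD} M. Dhar and Z. Dvir. Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds. \emph{TheoretiCS} 3 (2024), article 8. Preliminary version in FOCS 2022.

\bibitem[GR19]{GR} B. Green and I. Z. Ruzsa. On the arithmetic Kakeya conjecture of Katz and Tao. \emph{Period. Math. Hungar.} 78 (2019), 135--151.

\bibitem[HT16]{HT} M. Hayashi and T. Tsurumaru. More efficient privacy amplification with less random seeds via dual universal hash function. \emph{IEEE Trans. Inform. Theory} 62 (2016), 2213--2232.

\bibitem[JKZ25]{JKZ} M. Jaber, V. M. Kumar and D. Zuckerman. Linear hashing is optimal. arXiv:2505.14061, 2025.

\bibitem[Knu19]{Knudsen} M. B. T. Knudsen. Linear hashing is awesome. \emph{SIAM J. Comput.} 48 (2019), 736--741.

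\bibitem[KR87]{KR} R. M. Karp and M. O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Develop.} 31 (1987), 249--260.

\bibitem[Kra94]{Krawczyk} H. Krawczyk. LFSR-based hashing and authentication. In \emph{CRYPTO '94}, Lecture Notes in Comput. Sci. 839, 129--139.

\bibitem[Lun26]{Lund} B. Lund. Two-sided linear hashing and quadratic density bounds for smooth lattice coverings. arXiv:2609.20351, 2026.

\bibitem[MNT93]{MNT} Y. Mansour, N. Nisan and P. Tiwari. The computational complexity of universal hashing. \emph{Theoret. Comput. Sci.} 107 (1993), 121--133.

\bibitem[Rab81]{Rabin} M. O. Rabin. Fingerprinting by random polynomials. Technical Report TR-15-81, Harvard University, 1981.

\bibitem[Rob23]{Robertson} S. Robertson. Combinatorics on number walls and the $P(t)$-adic Littlewood conjecture. arXiv:2307.00955, 2023.

\bibitem[RS62]{RS} J. B. Rosser and L. Schoenfeld. Approximate formulas for some functions of prime numbers. \emph{Illinois J. Math.} 6 (1962), 64--94.

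\end{thebibliography}

\section*{Glossary}
\addcontentsline{toc}{section}{Glossary}

\subsection*{General Notation}
\begin{itemize}
\item $f\ll g$ or $g\gg f$: the bound $f=O(g)$, with a constant depending only on any subscripts;
\item $\varphi$: the golden ratio $(1+\sqrt5)/2$.
\end{itemize}

\subsection*{Hashing}
\begin{itemize}
\item $n$ and $m$: the numbers of keys and of bins;
\item $u$ and $\ell$: the lengths of a key and of a hash value over $\F_q$;
\item $M(S,L)$: the maximum load of $L$ on $S$;
\item $\Delta$: the quantity $\log_q(n^2/m)$, equation (\ref{Delta});
\item $\sd(L)$ and displacement rank: Definition \ref{def:sd}.
\end{itemize}

\subsection*{Polynomials}
\begin{itemize}
\item $\cP_u$: the polynomials over $\F_q$ of degree less than $u$;
\item $\overline f$: the conjugate $f(1-t)$, with $f$ symmetric when $\overline f=f$;
\item $S_r(j,\omega,v)$: the set of keys, equation (\ref{keyset}).
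\end{itemize}

\end{document}
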